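\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\bP}{\mathbf P}
\newcommand{\bY}{\bar Y}

\title{All Quenched Limit Laws for Transient, Non-Diffusive\\ One-Dimensional Random Walk in Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_t$ be a transient nearest-neighbor random walk in an i.i.d.\ environment on $\Z$ whose Kesten--Kozlov--Spitzer parameter $s$ lies in $(0,2]$. For almost every environment we determine all subsequential quenched limit laws of the position and of the hitting times. If the scaling is unrestricted, every probability measure on $\R$ is a limit law of the position. On scales much larger than $\log t$ this remains true for $s<1$, while for $s=1$, $1<s<2$ and $s=2$ the limit laws form three explicit families. Their non-degenerate members have at most two, one and one atoms respectively. For $s=2$ the limit laws of the hitting times are exactly the convolutions of a Gaussian law with a single exponential law. No non-lattice, ellipticity or additional moment condition is needed.
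\end{abstract}

\noindent{\sc Key Words:} Random walk, random environment, quenched limit laws.\\
AMS subject classifications: Primary 60K37, Secondary 60F05, 60F15.

\section{Introduction, Notation, and Main Results}

An environment is an i.i.d.\ sequence $\w=\{\w_x\}_{x\in\Z}$ with values in $(0,1)$. We write $P$ for its law and $E_P$ for the corresponding expectation. Given $\w$, the walk $\{X_t\}_{t\ge0}$ is the Markov chain that steps from $x$ to $x+1$ with probability $\w_x$, and to $x-1$ otherwise. Its law when started at $x$ is the \emph{quenched} law $P_\w^x$, and we omit the superscript when $x=0$. Put
\[
\rho_i:=\frac{1-\w_i}{\w_i},\qquad \Pi_{i,j}:=\prod_{l=i}^j\rho_l,\qquad T_n:=\min\{t\geq 0:X_t=n\},
\]
where empty products equal $1$, and abbreviate $\rho_0$ to $\rho$.

By Solomon's theorem \cite{S}, $X_t\to\infty$ when $E_P\log\rho<0$, and the speed $v_P$ is then positive exactly when $E_P\rho<1$. The fluctuations are governed by the positive root $s$ of $E_P\rho^s=1$. Kesten, Kozlov and Spitzer \cite{KKS} found the limit laws after averaging over $\w$. These come from stable laws of index $s$ if $s<2$ and are Gaussian if $s\ge2$. Their theorem assumes that
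\begin{equation}\label{KKS}
\log\rho\text{ is non-lattice}\qquad\text{and}\qquad E_P[\rho^s\log\rho]<\infty .
\end{equation}

For $s>2$ a central limit theorem also holds in almost every fixed environment \cite{G,Pthesis}. For smaller $s$ the quenched laws do not converge. Peterson and Zeitouni \cite{PZ} showed this for $s<1$, by finding times at which the walk is localized and times at which it is spread out. For $1<s<2$, Peterson \cite{P} found a subsequence along which $T_n$ and $X_t$ are asymptotically Gaussian, and a second one along which the limits are exponential and reversed exponential. He suggested that every limit of sums of exponentials occurs for $T_n$, and he left the cases $s=1$ and $s=2$ open.

Later work \cite{DG,ESTZ,PS1,PS2} showed that for $s<2$ the quenched laws converge in distribution as random measures. For $T_n$ the limit is the conditional law of a sum of exponentials with Poissonian weights. Dolgopyat and Goldsheid deduced that limits of sums of exponentials do occur along subsequences (\cite[Corollary 2]{DG}, stated for $s<1$ in the arXiv version). For $s=2$ they proved a quenched central limit theorem for $T_n$ in $P$-probability, and pointed out that it does not hold almost surely. All of these results on $s\le 2$ use \eqref{KKS}.

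Convergence in distribution describes typical values of $n$ and $t$, so it does not identify the set of all subsequential limits in a fixed environment. We find this set, under the following hypothesis only.

\begin{asm}\label{asm}
$E_P\log\rho<0$, and $E_P\rho^s=1$ for some $s\in(0,2]$.
\end{asm}

\noindent\textbf{Remarks:}\\
\textbf{1.} The assumption implies that $E_P\rho^\gamma<1$ for $0<\gamma<s$, and that $P(\rho>1)$ and $P(\rho<1)$ are positive.\\
\textbf{2.} It holds whenever $E_P\log\rho<0$ and $1\le E_P\rho^2<\infty$. We do not assume \eqref{KKS}, so the depths of the traps need not have regularly varying tails.

\medskip
Fix $\w$. A probability measure $\mu$ on $\R$ is a \emph{limit law of $X$} if there are $t_j\to\infty$, $c_j\in\R$ and $a_j>0$ such that $(X_{t_j}-c_j)/a_j\Ra\mu$ under $P_\w$. It is a \emph{macroscopic} limit law if this can be arranged with $a_j/\log t_j\to\infty$. Limit laws of $T$ are defined in the same way.

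Let $Z$ be a standard Gaussian variable and let $\xi_i,\xi_i'$ be exponential variables of mean one, all independent under a probability $\bP$. For $d\in\{0,1,\infty\}$, let $\cE_d$ be the set of laws of
\[
\zeta=c+\sigma Z+\sum_{i=1}^d\alpha_i(\xi_i-1),\qquad c\in\R,\quad \sigma,\alpha_i\ge0,\quad \sum_i\alpha_i^2<\infty .
\]
For $r\in\{0,1,2\}$, let $\cX_{d,r}$ be the set of laws of
\begin{equation}\label{chi}
\chi=\inf\{z\in\R:\Gamma(z)>0\},\qquad \Gamma(z):=\zeta+z+\sum_{l\le r:\ z_l\le z}\theta_l\xi_l',
\end{equation}
where $\zeta$ is as above, $z_l\in\R$ and $\theta_l\in[0,\infty]$. Thus $\bP(\chi\le z)=\bP(\Gamma(z)\ge0)$. One should read $\Gamma(z)$ as the arrival time at $z$ minus the observation time. The variable $\zeta$ records the traps passed long before, and $\theta_l$ is the mean time spent in a trap at $z_l$, within the range of $\chi$. All these families are invariant under increasing affine maps.

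\begin{thm}\label{thmT}
Under Assumption \ref{asm}, $P$-a.s.\ the set of limit laws of $T$ is $\cE_\infty$ if $s<2$, and is $\cE_1$ if $s=2$. The members of this set with mean $0$ and variance $1$ are exactly the limit points of the quenched laws of $(T_n-E_\w T_n)/\sqrt{Var_\w T_n}$.
\end{thm}

\begin{thm}\label{thmX}
Under Assumption \ref{asm}, $P$-a.s.\ the set of macroscopic limit laws of $X$ is
\[
\begin{array}{ll}
\text{the set of all probability measures on }\R&\text{if }0<s<1,\\[2pt]
\cX_{\infty,2}\cup\{\text{laws supported on two points}\}&\text{if }s=1,\\[2pt]
\cX_{\infty,1}&\text{if }1<s<2,\\[2pt]
\cX_{1,0}\cup\cX_{0,1}&\text{if }s=2.
\end{array}
\]
If $1<s<2$ and $E_P[\rho^s\log\rho]<\infty$, then each law in $\cX_{\infty,1}$ is obtained with $a_j=t_j^{1/s}$.
\end{thm}

\begin{thm}\label{thmU}
Under Assumption \ref{asm}, $P$-a.s.\ every probability measure on $\R$ is a limit law of $X$.
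\end{thm}

\noindent\textbf{Remarks:}\\
\textbf{1.} The two limit laws of $X$ found in \cite{P} belong to $\cX_{1,0}$. Theorem \ref{thmX} shows that for $s\in(1,2)$ the limits of $X$ are not just the reflections of the limits of $T$: they can have an atom. A non-degenerate macroscopic limit has at most one atom if $1<s\le2$ and at most two if $s=1$, and both bounds are attained.\\
\textbf{2.} By convergence of types, no centering and scaling gives $X_t$ or $T_n$ a non-degenerate quenched limit along the full sequence. This includes the cases $s=1$ and $s=2$ asked about in \cite{P}.\\
\textbf{3.} For $s<2$, and under \eqref{KKS}, the existence of the limits in Theorem \ref{thmT} is in substance due to the papers cited above. What is new in that theorem is the exact answer at $s=2$ and the removal of \eqref{KKS}. To our knowledge Theorems \ref{thmX} and \ref{thmU} are new even under \eqref{KKS}.\\
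\textbf{4.} Theorem \ref{thmU} shows that some restriction on the scaling is needed in Theorem \ref{thmX}. We do not claim that $\log t$ is the exact threshold.

\medskip
The paper is organized as follows. Section \ref{secB} cuts the environment into i.i.d.\ blocks and estimates their tails. Section \ref{secA} shows that $T_n$ is almost surely close to a sum of exponentials, one for each block. Section \ref{secW} bounds the number of deep traps that can lie close together, and deduces that no laws occur besides those listed. Section \ref{secC} shows that all the listed laws occur. Section \ref{secU} proves Theorem \ref{thmU}.

The letters $c,C$ denote positive constants that may change from line to line. We often suppress the index of a sequence. We use one elementary fact repeatedly. Take a sequence of finite vectors $(\alpha_i')$ with non-negative entries, such that $\sum_i(\alpha_i')^2\to\lambda^2<\infty$ and the $i$-th largest entry tends to $\alpha_i$ for each $i$. Expanding characteristic functions gives
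\begin{equation}\label{fact}
\sum_i\alpha_i'(\xi_i-1)\Ra\sigma Z+\sum_i\alpha_i(\xi_i-1),\qquad \sigma^2=\lambda^2-\sum_i\alpha_i^2 .
\end{equation}
The limit has variance $\lambda^2$, and it has no atoms if $\lambda>0$. Any sequence of such vectors that is bounded in $\ell^2$ has a subsequence to which \eqref{fact} applies.

\section{Blocks of the Environment and Their Tails}\label{secB}

\subsection{The blocks}
Let $Y_{i,x}:=\sum_{l=i}^x\Pi_{l+1,x}$, $Y_x:=Y_{0,x}$ and $Y_{-1}:=0$. Then
\begin{equation}\label{Yrec}
Y_x=1+\rho_xY_{x-1},\qquad Y_x=Y_{i-1}\Pi_{i,x}+Y_{i,x}\quad(0\le i\le x).
\end{equation}
For the walk reflected at $0$, the mean time to go from $x$ to $x+1$ is $2Y_x-1$ (see \cite{Z}).

Put $\gamma_0=(s\wedge1)/2$. Choose $K\ge2$ and $\vartheta<1$ such that $E_P(1+\rho y)^{\gamma_0}\le\vartheta y^{\gamma_0}$ for all $y\ge K$. Define
\[
\bY_{-1}:=K,\quad \bY_x:=1+\rho_x(\bY_{x-1}\vee K),\qquad \nu_0:=0,\quad \nu_k:=1+\min\{x\ge\nu_{k-1}:\bY_x\le K\}.
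\]
The pieces of the environment on the \emph{blocks} $I_k:=[\nu_{k-1},\nu_k)$ are i.i.d. Let $\F_k$ be generated by the first $k$ of them, and set
\[
\ell_k:=|I_k|,\qquad \beta_k:=2\sum_{x\in I_k}\bY_x,\qquad b_k:=\sum_{x\in I_k}(2Y_x-1),\qquad Q_k:=\Big(\sum_{i\le k}b_i^2\Big)^{1/2}.
\]
Write $\ell=\ell_1$, $\beta=\beta_1$ and $\bar\ell=E_P\ell$.

Suppose that $\bY$ is started from $y\ge K$. After $n$ steps its $\gamma_0$-th moment, on the event that the block has not ended earlier, is at most $\vartheta^ny^{\gamma_0}$. Hence $\ell$ has an exponential tail. By subadditivity and Markov's inequality, we also have:
\begin{equation}\label{rest}
\begin{array}{c}
\text{given the environment up to a site where }\bY=y>K,\text{ the rest of the block}\\
\text{contributes at most }Cy\text{ to its }\beta\text{ with probability at least }1/2.
\end{array}
\end{equation}

Clearly $Y_x\le\bY_x$. So the entry values $y_k:=Y_{\nu_{k-1}-1}$ lie in $[1,K]$ for $k\ge2$, while $y_1=0$. For $x\in I_k$,
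\[
Y_x=y_k\Pi_{\nu_{k-1},x}+Y_{\nu_{k-1},x},\qquad \bY_x=K\Pi_{\nu_{k-1},x}+Y_{\nu_{k-1},x}.
\]
Consequently $b_k=A_k+y_kB_k$, where $A_k,B_k\ge0$ depend only on the $k$-th block, and
\begin{equation}\label{compare}
1\le b_k\le\beta_k,\qquad \beta_k\le2Kb_k\ \ (k\ge2),\qquad \Pi_{\nu_{k-1},\nu_k-1}\le q:=1-1/K .
\end{equation}

Define
\[
G(x):=P(\beta>x),\qquad H(x):=P\Big(\sup_{n\ge0}\Pi_{0,n}>x\Big),\qquad h(x):=E_P[(\beta/x)^2\wedge1].
\]
The function $h$ is non-increasing, $G\le h$, and $h(\e x)\le\e^{-2}h(x)$ for $\e\le1$. Markov's inequality gives
\begin{equation}\label{markov}
P(\beta_1^2+\dots+\beta_n^2>x^2)\le nh(x).
\end{equation}
For $i\ge1$ let $N_i(L)$ be the first $n$ with $\beta_{i+1}^2+\dots+\beta_{i+n}^2>(2KL)^2$. By \eqref{compare}, and by Wald's identity for the variables $\beta_l^2\wedge(2KL)^2$,
\begin{equation}\label{wald}
Q_{i+N_i(L)}>L,\qquad E_PN_i(L)\le C/h(L).
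\end{equation}

\begin{lem}\label{tails}
For all $x>0$ we have $G(x)\le CH(x)\le Cx^{-s}$. For every $\e>0$ we have $G(x)\ge c_\e x^{-s-\e}$ for $x\ge1$. Moreover $E_P\beta^s=\infty$ and $\sum_{j\ge0}2^{sj}H(2^j)=\infty$.
\end{lem}

\begin{proof}
Since $\Pi_{0,n}^s$ is a martingale of mean one, $H(x)\le x^{-s}$. The strong Markov property gives $H(xy)\ge H(x)H(y)$. In particular $H(x)\le H(2x)/H(2)$, and $H(x/\lambda)\le C\lambda^CH(x)$ for $\lambda\ge1$.

Let $R_i=\sum_{n\ge i}\Pi_{i,n}<\infty$. We use a good-$\lambda$ inequality. Stopping when the partial sums of $R_0$ first exceed $x$ gives
\[
P(R_0>2x)\le H(\delta x)+P(R_0>x)\,P(R_0>\delta^{-1}-1).
\]
Choose $\delta$ so that the last factor is at most $H(2)/2$. Then $f(x)=P(R_0>x)/H(x)$ satisfies $f(2x)\le C+f(x)/2$. It is bounded on $(0,1]$, and hence everywhere. Now $\beta\le2K\sum_{i=0}^{\ell}(1+R_i)$, and $R_i$ is independent of $\{\ell\ge i\}$. Therefore
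\[
G(x)\le\sum_{i\ge0}P(\ell\ge i)\,P\Big(1+R_0>\frac{x}{4K(i+1)^2}\Big)\le CH(x).
\]

For the lower bounds let $\tau=\min\{n:\Pi_{0,n}<1\}$ and $M_0=1\vee\max_{n<\tau}\Pi_{0,n}$. The sites before $\tau$ belong to $I_1$, so $H_0(x):=P(M_0>x)\le G(x)\wedge H(x)$ for $x\ge1$. If $E_PM_0^s$ were finite, dominated convergence would give $E_P\Pi_{0,\tau}^s=1$, which is false. Thus $E_PM_0^s=\infty$, which proves the last two claims. It also shows that $H_0(x_0)\ge x_0^{-s-\e}$ for some $x_0>1$. Since $H_0(xy)\ge H_0(x)H_0(y)$ for $x,y\ge1$, the lower bound on $G$ follows.
\end{proof}

By the lemma, the Borel--Cantelli Lemma and the law of large numbers, $P$-a.s.
\begin{equation}\label{Qgrow}
Q_k^2/k\to\infty\qquad\text{and}\qquad Q_k/k^{1/s-\e}\to\infty\quad\text{for every }\e>0 .
\end{equation}

\subsection{Regular scales}
In place of regular variation we use a version of P\'olya peaks. For $j\ge0$ let
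\[
u_j:=2^{sj}H(2^j)\in(0,1],\qquad U_j:=u_0+\dots+u_j .
\]
By Lemma \ref{tails}, $U_j\to\infty$, and for $x=2^j$,
\begin{equation}\label{Ubound}
x^sh(x)\le E_P(\beta\wedge x)^s\le CU_j .
\end{equation}
Put $\bar s=1$ if $s<1$ and $\bar s=2$ otherwise. Fix $\eta\in(0,s)$, with $s+\eta<\bar s$ if $s<2$. Call $j$, or the scale $x=2^j$, \emph{regular} if $u_i\le2^{\eta|i-j|}u_j$ for all $i\ge0$. At a regular scale,
\begin{equation}\label{potter}
G(\lambda x)\le C\max(\lambda^{-s-\eta},\lambda^{-s+\eta})H(x)\qquad\text{for all }\lambda>0 .
\end{equation}
(If $\lambda x<1$, use the case $i=0$ of the definition.)

\begin{lem}\label{regsum}
$\sum_{j\ \mathrm{regular}}u_j/U_j=\infty$.
\end{lem}

\begin{proof}
For each $i$ let $j=j(i)$ maximize $u_j2^{-\eta|i-j|}$. By the triangle inequality $j$ is regular. Also $u_i\le2^{-\eta|i-j|}u_j$ and $U_j\le U_i(1+|i-j|/u_0)$. Hence $\sum_iu_i/U_i\le C\sum_{j\ \mathrm{regular}}u_j/U_j$. The left side diverges because $U_i\to\infty$.
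\end{proof}

The next lemma lets us prescribe the size of a trap, even when $\log\rho$ is lattice. Let $\sigma_x:=\min\{n:\Pi_{0,n}>x\}$.

\begin{lem}\label{local}
There are constants $\Lambda_0\le\Lambda$ such that the following hold.
\begin{itemize}
\item[(a)] For all large regular $x$, the event $E_x:=\{\sigma_x\in I_1,\ 2\sum_{n=0}^{\sigma_x}\bY_n\le\Lambda_0x\}$ has probability at least $cH(x)$. In particular $G(x)\ge cH(x)$.
\item[(b)] For each $\tau\ge\Lambda$ there is $c_\tau>0$ such that, for all large regular $x$ and all $y\in[1,K]$,
\[
P\big(\tau x\le A_1+yB_1\le(\tau+\Lambda)x\big)\ge c_\tau H(x).
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $M=\max_{n\in I_1}\Pi_{0,n}$, so that $M\le\beta$. Decomposing into blocks and using \eqref{compare} and \eqref{potter},
\[
H(x)\le\sum_{i\ge0}P(M>q^{-i}x)\le i_0P(M>x)+CH(x)\sum_{i\ge i_0}q^{i(s-\eta)}.
\]
Taking $i_0$ large gives $P(M>x)\ge cH(x)$. By \eqref{potter}, for $\Lambda_0$ large the event $\{\beta>\Lambda_0x\}$ removes at most half of this probability. What remains is contained in $E_x$.

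(b) Run the recursion \eqref{Yrec} from the initial value $y$, and call the result $Y'$. On $I_1$ we have $\bY/K\le Y'\le\bY$. The event $E_x$ is determined at the stopping time $\sigma_x$. On it, $Y'_{\sigma_x}\in[x,\Lambda_0x]$, and the running sum of $2Y'_n-1$ is at most $\Lambda_0x$.

Choose $C_0$ so that $\rho$ lies in each of $[1,C_0]$ and $[1/C_0,1-1/C_0]$ with positive probability. After $\sigma_x$, require the next $\rho$ to lie in the first interval when the current value of $Y'$ is at most $x$, and in the second otherwise. For large $x$ this keeps $Y'$ in $[x/C_0,C_1x]$, where $C_1=\Lambda_0\vee(C_0+1)$, so the block does not end. Continue until the running sum reaches $\tau x$. This takes at most $C_0\tau+1$ steps, so it has conditional probability at least some $c_\tau>0$. The overshoot is at most $2C_1x$, and at that point $\bY\le KC_1x$. By \eqref{rest}, with probability at least $1/2$ the rest of the block adds at most $Cx$, where $C$ does not depend on $\tau$.
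\end{proof}

\section{Quenched Approximation by Sums of Exponentials}\label{secA}

Let $b_i(n):=\sum_{x\in I_i,\,x<n}(2Y_x-1)$, and let $\mathcal W_2$ be the $L^2$ Wasserstein distance. An approximation of the following kind is proved in $P$-probability in \cite{ESTZ,PS1}, for $s<2$ and with ladder blocks. We need it for all $n$ simultaneously, and also for $s=2$. The idea of comparing the variance of a crossing time with its squared mean comes from \cite{PZ,P}. Here it is combined with a spectral representation.

\begin{prop}\label{approx}
$P$-a.s., $E_\w T_n-\sum_ib_i(n)$ is bounded in $n$, and as $k\to\infty$,
\[
\max_{\nu_{k-1}<n\le\nu_k}\mathcal W_2\Big(T_n-E_\w T_n,\ \sum_{i\le k}b_i(n)(\xi_i-1)\Big)=o(Q_{k-1}).
\]
\end{prop}

\begin{proof}
\emph{Reduction to continuous time.} Deleting the excursions to the left of $0$ gives the walk reflected at $0$, with hitting times $\hat T_n$. There is a geometric number of such excursions. Their durations have a finite quenched second moment, $P$-a.s. Indeed, with $W_j=\sum_{i\le j}\Pi_{i,j}$, the time to go from $j$ to $j+1$ has mean $1+2W_j$ and variance
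\[
4(W_j+W_j^2)+8\sum_{i<j}\Pi_{i+1,j}(W_i+W_i^2)
\]
(see \cite[Section 1]{P}), and both have a finite moment of some small order under $P$. So $T_n-\hat T_n$ is bounded in $L^2(P_\w)$. This proves the first claim.

The reflected walk is the jump chain of the process that jumps right at rate $1$, and jumps left from $x\ge1$ at rate $\rho_x$. Let $S_n$ be the time at which this process hits $n$, and let $\mathcal N(t)$ count its right jumps. Then $\mathcal N$ is a Poisson process of rate one and $\hat T_n=2\mathcal N(S_n)-n$. By optional stopping, $E_\w(\mathcal N(S_n)-S_n)^2=E_\w S_n\le\sum_{i\le k}\beta_i$.

\emph{The spectrum.} We use the following theorem of Karlin and McGregor (\cite{KM}; see also \cite{Fi}). For a birth and death process on $\{0,1,\dots\}$ with positive rates, started at $0$, the hitting time of $n$ has the law of $\sum_{i=1}^n\lambda_i\xi_i$, where the $\lambda_i$ are the eigenvalues of the Green matrix of the process killed at $n$.

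In our case the Green matrix is $g(x,y)=\sum_{j=x\vee y}^{n-1}\Pi_{y+1,j}$ for $0\le x,y<n$. Conjugation by the diagonal matrix with entries $\Pi_{1,x}^{-1/2}$ turns it into $\mathsf A\mathsf A^T$, where $\mathsf A(x,j)=\Pi_{x+1,j}^{1/2}\one_{x\le j}$. So the $\lambda_i$ are also the eigenvalues of the positive semidefinite matrix $\mathsf M=\mathsf A^T\mathsf A$, whose entries are
\[
\mathsf M(i,j)=Y_i\,\Pi_{i+1,j}^{1/2},\qquad 0\le i\le j<n .
\]

Let $\mathsf M_a$ be the diagonal block of $\mathsf M$ indexed by $I_a\cap[0,n)$, and let $\tau_a$ be its trace. If $i\in I_a$ and $j\in I_{a'}$ with $a<a'$, then $Y_i\Pi_{i+1,\nu_a-1}\le K$ and $\Pi_{\nu_{a'-1},j}\le\bY_j/K$. Hence $\mathsf M(i,j)^2\le q^{a'-a-1}\bY_i\bY_j$, and in Hilbert--Schmidt norm
\begin{equation}\label{offdiag}
\Big\|\mathsf M-\bigoplus_a\mathsf M_a\Big\|^2\le\sum_{a<a'\le k}q^{a'-a-1}\beta_a\beta_{a'}.
\end{equation}
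Inside a block, \eqref{Yrec} gives $Y_iY_j-\mathsf M(i,j)^2=Y_iY_{i+1,j}$ for $i<j$. Thus
\[
\tau_a^2-\|\mathsf M_a\|^2\le D_a:=2\sum_{i,j\in I_a,\ i<j}\bY_iY_{i+1,j}.
\]
If $\lambda$ is the top eigenvalue of $\mathsf M_a$, then $\|\mathsf M_a\|^2\le\lambda\tau_a$, and so $(\tau_a-\lambda)^2\le D_a$. The other eigenvalues are non-negative with sum $\tau_a-\lambda$. So the spectrum of $\mathsf M_a$ is within squared Euclidean distance $2D_a$ of $(\tau_a,0,\dots,0)$. Also $|2\tau_a-b_a(n)|\le\ell_a$.

By the Hoffman--Wielandt inequality \cite{HW}, the ordered spectra of two symmetric matrices differ in Euclidean norm by at most the Hilbert--Schmidt norm of their difference. Apply this to \eqref{offdiag}, and couple the sums of exponentials by using the same $\xi_i$. The square of the distance in the proposition is then at most
\[
C(\w)+C\sum_{a\le k}\Delta_a,\qquad \Delta_a:=\beta_a+\ell_a^2+D_a+\beta_a\sum_{a'>a}q^{a'-a-1}\beta_{a'} .
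\]

\emph{The error is small.} Let $\gamma\le1$ and $\gamma<\gamma'<s$. For $i\in I_1$ we have $\bY_i=K\Pi_{0,i}+Y_{0,i}$. This expression is independent of $Y_{i+1,j}$, and both have $\gamma'$-th moments bounded uniformly in $i$ and $j$. By H\"older's inequality,
\[
E_PD_1^\gamma\le C\sum_{0\le i<j}P(\ell>j)^{1-\gamma/\gamma'}<\infty .
\]
Together with Lemma \ref{tails} and the independence of the $\beta_a$, this gives $E_P\Delta_1^\gamma<\infty$. The ergodic theorem now yields $\sum_{a\le k}\Delta_a\le(\sum_{a\le k}\Delta_a^\gamma)^{1/\gamma}=O(k^{1/\gamma})$. Take $\gamma=1$ if $s>1$, and $\gamma=3s/4$ if $s\le1$. In both cases \eqref{Qgrow} shows that this is $o(Q_{k-1}^2)$.
\end{proof}

\section{Passing from Hitting Times to Positions}\label{secW}

Let $J_t:=\min\{k:T_{\nu_k}>t\}$ be the index of the block that the walk is trying to cross at time $t$.

\begin{lem}\label{position}
$P$-a.s.\ the following hold.
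\begin{itemize}
\item[(a)] There is a $C$ such that $P_\w(|X_t-\nu_{J_t}|>C\log t)\to0$.
\item[(b)] For each $\e>0$ and all large $k$, $|\nu_{k'}-\nu_k-(k'-k)\bar\ell|\le\e(|k'-k|+k^{1/5})$ for all $k'\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\ell$ has an exponential tail, Chernoff's bound and the Borel--Cantelli Lemma give (b), and also $\max_{i\le t+1}\ell_i=O(\log t)$. As $J_t\le t+1$ and $\max_{t'\le t}X_{t'}\in I_{J_t}$, it remains to control backtracking. The hitting probability formula \cite{Z} gives $P_\w^x(T_{x-d}<\infty)\le1\wedge\sum_{j\ge x}\Pi_{x-d+1,j}$. The right side has $P$-mean at most $C(E_P\rho^{\gamma_0})^d$. With $d=\lceil C\log t\rceil$ and $C$ large, these means are summable over $0\le x\le t$ and $t\ge2$. This proves (a).
\end{proof}

\subsection{Deep traps in a window}
In this subsection and the next, $1\le s\le2$. Put
\[
r=2\ \text{ if }s=1,\qquad r=1\ \text{ if }1<s\le2 .
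\]
By \eqref{Yrec}, $E_P[y_{k+1}\mid\F_{k-1}]=E_PY_{0,\ell-1}+\bar q\,y_k$, where $\bar q=E_P\Pi_{0,\ell-1}<1$. Let $\bar y\in[1,K]$ be the fixed point of this affine map, and define
\[
m(L):=E_P[(A_1+\bar yB_1)\one_{\beta\le L}],\qquad w(L):=L/m(L),\qquad p(L):=w(L)h(L).
\]
Thus $w(L)$ is the number of ordinary blocks crossed in time $L$. If $s>1$, then $m(L)$ has a finite positive limit. If $s=1$, then $m(L)\to\infty$ and $m(2L)-m(L)\le2LG(L)\le C$. In both cases $m$ is slowly varying. For large $L$ we have $w(L)\ge\sqrt L$ and $p(L)\ge L^{-2}$.

We claim that
\begin{equation}\label{psum}
\sum_{j\text{ large}}p(2^j)^r<\infty .
\end{equation}
If $s>1$, then $p(L)\le CL^{1-\gamma}$ for $1<\gamma<s$, and the claim is clear. If $s=1$, the numbers $v_j=2^jh(2^j)$ are bounded by Lemma \ref{tails}, and
\[
V_j:=v_0+\dots+v_j\le CE_P[\beta\wedge2^j]\le Cm(2^j)
\]
for large $j$. Hence $p(2^j)^2\le Cv_j/V_j^2\le C(V_{j-1}^{-1}-V_j^{-1})$, which is summable.

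Part (c) of the next lemma is a trimming phenomenon of the kind studied in \cite{M}.

\begin{lem}\label{window}
$P$-a.s., for all $\e\in\{2^{-1},2^{-2},\dots\}$ and $R\in\{1,2,\dots\}$, the following hold for all large $k$. Let $L$ be the power of two in $[Q_k,2Q_k)$, and let $W=\{i\ge1:|i-k|\le Rw(L)\}$.
\begin{itemize}
\item[(a)] At most $r$ indices $i\in W$ have $\beta_i>\e L$.
\item[(b)] For every interval $I\subset W$, $\big|\sum_{i\in I}b_i\one_{\beta_i\le\e L}-|I|\,m(L)\big|\le9\e L$.
\item[(c)] If $s=2$, at most one index $i\le k+Rw(L)$ has $\beta_i>\e L$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $\e$ and $R$, on which constants may depend, and a large dyadic $L$. Write $w,p$ for $w(L),p(L)$. Let $d=\lceil3Rw\rceil$ and $N=1+N_1(L)$. If $Q_k\le L$, then $k<N$ by \eqref{wald}. So $W$ lies in a stretch $(ld,(l+2)d]$ with $0\le ld<N$. Call a stretch \emph{bad} if (a) or (b) fails with the stretch in place of $W$. We bound the probability of this given $\F_{ld}$.

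The probability that (a) fails is at most $(2dG(\e L))^{r+1}\le Cp^{r+1}$.

For (b), put $\tilde b_i=b_i\one_{\beta_i\le\e L}$. The martingale differences $\tilde b_i-E_P[\tilde b_i\mid\F_{i-1}]$ are bounded by $\e L$. Their conditional variances over the stretch sum to at most $2dL^2h(L)\le CpL^2$. Freedman's inequality \cite{Fr} implies that a martingale with differences bounded by $a$ and total conditional variance at most $v$ leaves $(-3a,3a)$ with probability at most $2(ev/3a^2)^3$. So, outside an event of probability $Cp^3$, these differences sum to at most $6\e L$ in absolute value on every subinterval. Next,
\[
E_P[\tilde b_i\mid\F_{i-1}]=m(\e L)+(y_i-\bar y)E_P[B_1\one_{\beta\le\e L}],\qquad E_P[B_1\one_{\beta\le\e L}]\le m(L).
\]
The variables $(y_{i+1}-\bar y)-\bar q(y_i-\bar y)$ are bounded martingale differences. By Azuma's inequality, $|\sum_{i\in I}(y_i-\bar y)|\le2\e w$ for all subintervals $I$, outside an event of probability $Ce^{-cw}\le Cp^3$. Finally $2d\,|m(L)-m(\e L)|=o(L)$. Thus a stretch is bad with conditional probability at most $Cp^{r+1}$.

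Since $\{ld<N\}\in\F_{ld}$, the expected number of bad stretches with $ld<N$ is at most
\[
Cp^{r+1}(1+E_PN/d)\le Cp^{r+1}(1+1/p)\le Cp^r .
\]
By \eqref{psum} and the Borel--Cantelli Lemma, (a) and (b) follow.

Now let $s=2$. By Wald's identity, some $i\le N+d$ has $\beta_i>\e L$ with probability at most $(E_PN+d)G(\e L)$. Given the first such $i$, we have $N\le i+N_i(L)$, so the same bound holds for the conditional probability of a second one. Hence two such indices exist with probability at most
\[
C\big(G(\e L)/h(L)+1/L\big)^2 .
\]
The numbers $v_j=4^jG(2^j)$ are bounded, and $V_j:=v_0+\dots+v_j\le CE_P[\beta^2\wedge4^j]=C4^jh(2^j)$. For $L=2^j$ and $\e=2^{-l}$ this gives $G(\e L)/h(L)\le Cv_{j-l}/V_{j-l}$. This is square summable in $j$ as before, and (c) follows.
\end{proof}

\subsection{The limit in a window}
Fix an environment in which Proposition \ref{approx} and Lemmas \ref{position} and \ref{window} hold.

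\begin{prop}\label{transfer}
Let $k,t,L\to\infty$ along a sequence, with $Q_k/L$ bounded away from $0$ and $\infty$ and with $t=\sum_{i\le k}b_i+O(L)$. Put $w=w(L)$. Then $w/\log t\to\infty$. Along a subsequence there are $r'\le r$ \emph{marked} indices $k_1<\dots<k_{r'}$ such that:
\begin{itemize}
\item[(i)] $(k_l-k)/w\to z_l\in\R$ and $b_{k_l}/L\to\theta_l\in(0,\infty]$. For each $R$, the maximum of $b_i$ over unmarked $i$ with $|i-k|\le Rw$ is $o(L)$.
\item[(ii)] $L^{-1}\big(\sum_{i\le k,\ i\text{ unmarked}}b_i\xi_i-t\big)\Ra\zeta$, where the law of $\zeta$ is in $\cE_\infty$. If $s=2$, it is in $\cE_{1-r'}$.
\item[(iii)] If $k'\ge0$, $(k'-k)/w\to z$, and $\mathcal I=\{l:k_l\le k'\}$ is constant along the sequence, then
\[
(T_{\nu_{k'}}-t)/L\Ra\zeta+z+\sum_{l\in\mathcal I}\theta_l\xi'_l\qquad\text{in }(-\infty,\infty].
\]
\item[(iv)] Both $(J_t-k)/w$ and $(X_t-\nu_k)/(\bar\ell w)$ converge in law to the variable $\chi$ of \eqref{chi}.
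\end{itemize}
\end{prop}

\begin{proof}
We have $k\le Q_k^2$ and $t\le\sqrt k\,Q_k+O(L)=O(L^2)$. Since $w\ge\sqrt L$, both $w/\log t$ and $w/k^{1/5}$ tend to infinity.

Start with no marked indices. If the maximum in (i) is not $o(L)$ for some $R$, pass to a subsequence on which it is at least $cL$, and mark a maximizer. By Lemma \ref{window}(a) this can happen at most $r$ times. Passing to a further subsequence gives (i).

The variables in (ii) have bounded means and variances, because a marked index $k_l\le k$ has $b_{k_l}\le Q_k$. So (ii) follows from \eqref{fact}, together with Lemma \ref{window}(c) when $s=2$.

For (iii), Proposition \ref{approx} lets us replace $T_{\nu_{k'}}$ by $\sum_{i\le k'}b_i\xi_i$, with an $L^2$ error of $o(Q_{k'})+O(1)$. By (i), \eqref{compare} and Lemma \ref{window}(b) with $\e$ arbitrarily small, the unmarked $b_i$ between $k$ and $k'$ have sum $|z|L+o(L)$. The sum of their squares is therefore $o(L^2)$. If $\theta_l<\infty$ for all $l\in\mathcal I$, then $Q_{k'}=O(L)$ and (iii) follows. Otherwise $Q_{k'}$ is of the order of $\max_{l\in\mathcal I}b_{k_l}\gg L$. The corresponding term then dominates the error, and $(T_{\nu_{k'}}-t)/L\to\infty$ in probability.

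For (iv), use $\{J_t\le k'\}=\{T_{\nu_{k'}}>t\}$. We may assume that $-k/w\to z_0\in[-\infty,0]$. By (iii), for all but countably many $z>z_0$,
\[
P_\w(J_t\le k+zw)\to\bP(\Gamma(z)\ge0)=\bP(\chi\le z).
\]
If $z_0$ is finite, (iii) with $k'=0$ shows that $\zeta+z_0\le0$. So for $z<z_0$ both sides are eventually zero. This proves the claim for $J_t$, and Lemma \ref{position} transfers it to $X_t$.
\end{proof}

\subsection{No other limit laws occur}

\begin{cor}\label{upper}
Let $s\in(0,2]$. $P$-a.s., every limit law of $T$ belongs to the set in Theorem \ref{thmT}, and every macroscopic limit law of $X$ belongs to the set in Theorem \ref{thmX}. The quenched laws of $(T_n-E_\w T_n)/\sqrt{Var_\w T_n}$ are tight, and their limit points have mean $0$ and variance $1$.
\end{cor}

\begin{proof}
By Proposition \ref{approx}, $Var_\w T_n\sim\sum_ib_i(n)^2$. By \eqref{fact}, every subsequence of the standardized hitting times has a further subsequence converging to a law in $\cE_\infty$ with mean $0$ and variance $1$. If $s=2$, Lemma \ref{window}(c) shows that the second largest $b_i(n)$ is $o(\sqrt{Var_\w T_n})$, so the limit is in $\cE_1$. Convergence of types handles all other normalizations.

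For $X$ we may assume $s\ge1$. Let $(X_t-c)/a\Ra\mu$ along a sequence with $a/\log t\to\infty$. Point masses belong to all the listed sets, so let $\mu$ be non-degenerate. By Lemma \ref{position}(a), $(\nu_{J_t}-c)/a\Ra\mu$. Choose a continuity point $z$ of $\mu$ with $0<\mu(-\infty,z]<1$, and let $k$ be the last index with $\nu_k\le c+za$. Then
\begin{equation}\label{quantile}
\lim P_\w(T_{\nu_k}>t)=\lim P_\w(J_t\le k)\in(0,1).
\end{equation}
Hence $k\to\infty$, and Chebyshev's inequality gives $t=\sum_{i\le k}b_i+O(Q_k)$. Apply Proposition \ref{transfer} with $L=Q_k$. The law of $\chi$ lies in $\cX_{\infty,r}$, and in $\cX_{1,0}\cup\cX_{0,1}$ if $s=2$. If $\chi$ is non-degenerate, convergence of types shows that $\mu$ lies in the same family.

Suppose that $\chi$ is degenerate. Then $\chi=0$ by \eqref{quantile}. We first note that $\zeta$ is not identically $0$. If it were, the variances in (ii) would tend to zero. Since $L=Q_k$, some marked index would be at most $k$. Then (iii) would give $P_\w(T_{\nu_k}>t)\to1$, contrary to \eqref{quantile}.

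With probability tending to one, $J_t$ lies in a deterministic interval around $k$ of length $o(w)$. Removing the marked indices leaves at most $r+1$ intervals $(k',k'']$. For each of them, (iii) shows that $(T_{\nu_{k'}}-t)/L$ and $(T_{\nu_{k''}}-t)/L$ have the same limit $\zeta+\sum_{l\in\mathcal I}\theta_l\xi_l'$. This limit has no atom at $0$, because $\zeta$ is either atomless or a non-zero constant. Hence $P_\w(k'<J_t\le k'')\to0$. So $J_t$ is marked with probability tending to one, and $\mu$ is supported on at most $r$ points. As $\mu$ is non-degenerate, $s=1$ and $\mu$ is a two-point law.
\end{proof}

\section{Prescribed Traps Along a Subsequence}\label{secC}

Some of the configurations we need have probability tending to zero with the scale. The following lemma shows that they still recur.

\begin{lem}\label{BC}
For each large regular $j$, let $\cK_j$ be a finite random subset of $\{2,3,\dots\}$ with $\{k\in\cK_j\}\in\F_{k-1}$, and let $E_{j,k}\in\F_k$. Suppose that for some $c>0$ and all such $j$ and $k\geq2$,
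\[
P(E_{j,k}\mid\F_{k-1})\ge cH(2^j),\qquad E_{j,k}\subset\{c\le2^{-j}\beta_k\le1/c\}.
\]
Suppose also that for every $i$, $P$-a.s.,
\[
\liminf_{j\to\infty,\ j\ \mathrm{regular}}P\big(|\cK_j|\,H(2^j)\ge c\,u_j/U_j\mid\F_i\big)\ge c .
\]
Then $P$-a.s.\ there are infinitely many $j$ for which $E_{j,k}$ occurs for some $k\in\cK_j$.
\end{lem}

\begin{proof}
Let $\mathcal A_j$ be the event in the last display, and let $\Sigma=\sum_{j\ \mathrm{regular}}\one_{\mathcal A_j}u_j/U_j$. Write $P'=P(\cdot\mid\F_i)$. If $P'(\Sigma\le M)>1-c$ for some $M$, then $P'(\mathcal A_j,\Sigma\le M)$ is bounded away from zero for large regular $j$. By Lemma \ref{regsum}, $\Sigma\one_{\Sigma\le M}$ would then have infinite mean, which is impossible. So $P(\Sigma=\infty\mid\F_i)\ge c$ for all $i$, and L\'evy's zero-one law gives $\Sigma=\infty$ a.s.

Let $\mathcal B_k=\bigcup_j(\{k\in\cK_j\}\cap E_{j,k})\in\F_k$. For a given $k$, only a bounded number of the $E_{j,k}$ can occur together. Hence
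\[
\sum_kP(\mathcal B_k\mid\F_{k-1})\ge c'\sum_j|\cK_j|H(2^j)=\infty\quad\text{a.s.}
\]
By the conditional Borel--Cantelli Lemma, infinitely many $\mathcal B_k$ occur. Each $\cK_j$ is finite, so infinitely many $j$ are involved.
\end{proof}

\begin{prop}\label{config}
\begin{itemize}
\item[(a)] Let $s<2$, $\alpha_1,\dots,\alpha_d>0$ and $0<z_1<\dots<z_d$. Then $P$-a.s.\ there is a sequence of tuples $(L,n,i_1,\dots,i_d)$ with $L\to\infty$, $n/\log L\to\infty$, and $n/w(L)\to\infty$ if $s\ge1$, such that
\[
i_l/n\to z_l,\qquad b_{i_l}/L\to\alpha_l,\qquad \sum_{i\le i_d,\ i\notin\{i_1,\dots,i_d\}}(b_i/L)^{\bar s}\to0 .
\]
If $E_P[\rho^s\log\rho]<\infty$, one can take $n=L^s$.
\item[(b)] If $s=1$ and $\theta,z>0$, the sequence in (a) can be chosen together with indices $i'$ such that $(i'-i_d)/w(L)\to z$ and $b_{i'}/L\to\theta$.
\item[(c)] If $s=2$ and $\theta>0$, then $P$-a.s.\ $b_k/Q_{k-1}\to\theta$ along some sequence $k\to\infty$.
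\end{itemize}
\end{prop}

\begin{proof}
By a diagonal argument, it suffices to obtain each statement up to a small fixed error $\e$ at arbitrarily large scales. Let $x=2^j$ be regular and put $L=\kappa x$, where $\kappa$ is a large constant depending on $\e$ and the given parameters. By Lemma \ref{local}(b), for each $\alpha$ among $\alpha_1,\dots,\alpha_d,\theta$ and all large $x$,
\begin{equation}\label{hit}
P\big(\alpha L\le A_1+yB_1\le(\alpha+\e)L\big)\ge cH(x)\qquad\text{for all }y\in[1,K].
\end{equation}

(a) Take $n=\lceil1/H(x)\rceil$. If $E_P[\rho^s\log\rho]<\infty$, Cram\'er's ruin estimate gives $H(x)\ge cx^{-s}$, whether or not $\log\rho$ is lattice (see \cite[Chapter XII]{Fe}), and we take $n=L^s$ instead. In both cases $c\le nH(x)\le\kappa^s$. In particular $n\ge cx^s$. For $s\ge1$, Lemma \ref{local}(a) and \eqref{psum} give $w(L)/n\le C_\kappa\,p(x)\to0$.

Call $(i_1,\dots,i_d)$ a \emph{pattern} at scale $j$ if
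\[
z_ln\le i_l\le(z_l+\e)n,\qquad \alpha_lL\le b_{i_l}\le(\alpha_l+\e)L,\qquad \sum_{i\le i_d,\ i\notin\{i_1,\dots,i_d\}}b_i^{\bar s}\le\e L^{\bar s}.
\]
For small $\e$ there is at most one pattern at each scale. We claim that for some $c>0$ and every $i$,
\begin{equation}\label{pattern}
\liminf_{j\to\infty,\ j\ \mathrm{regular}}P(\text{there is a pattern at scale }j\mid\F_i)\ge c\quad\text{a.s.}
\end{equation}

Since $s+\eta<\bar s$, \eqref{potter} gives $E_P[(\beta/\lambda x)^{\bar s}\wedge1]\le C\lambda^{-s+\eta}H(x)$ for $\lambda\ge1$. So there is a $\lambda$, independent of $\kappa$, such that any group of at most $\lceil1/H(x)\rceil$ blocks has $\sum\beta_l^{\bar s}\le(\lambda x)^{\bar s}$ with probability at least $1/2$. The indices in $(i,(z_d+1)n]$ can be divided into at most $(z_d+2)\kappa^s$ such groups. Thus, with probability bounded below independently of $i$ and $j$, the sum of $\beta_l^{\bar s}$ over these indices is at most $(z_d+2)\kappa^s(\lambda x)^{\bar s}$. For $\kappa$ large this is at most $\e L^{\bar s}/2$, because $s<\bar s$. The first $i$ blocks contribute at most $\e L^{\bar s}/2$ once $j$ is large.

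Now fix $i_1,\dots,i_d$ in the allowed ranges and condition on all the other blocks. Integrate out the blocks $i_d,\dots,i_1$ in this order, using \eqref{hit}. This shows that the tuple is a pattern with probability at least $cH(x)^d$, given $\F_i$. There are at least $(\e n/2)^d$ tuples and the events are disjoint, so \eqref{pattern} holds. It follows that, given any $\F_i$, patterns exist at infinitely many scales with probability at least $c$. L\'evy's zero-one law proves (a).

(b) If there is a pattern at scale $j$, let $\cK_j$ be the set of $k$ with $zw(L)\le k-i_d\le(z+\e)w(L)$. Otherwise let $\cK_j=\emptyset$. Then $\{k\in\cK_j\}\in\F_{k-1}$. When there is a pattern, \eqref{Ubound} gives
\[
|\cK_j|H(x)\ge c\,w(x)H(x)=c\,u_j/m(x)\ge c'u_j/U_j .
\]
By \eqref{hit} and \eqref{pattern}, Lemma \ref{BC} applies with $E_{j,k}=\{\theta L\le b_k\le(\theta+\e)L\}$.

(c) Use the same $E_{j,k}$, with $\cK_j=\{k\ge2:L\le Q_{k-1}\le(1+2\e)L\}$. Condition on $\F_i$, where $i\ge1$, and let $j$ be so large that $Q_i<L$. Let $k_0$ be the first index with $Q_{k_0}\ge L$. By \eqref{wald} and Wald's identity,
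\[
P(b_{k_0}>\e L\mid\F_i)\le CG(\e L)/h(L).
\]
This tends to zero, because $L^2G(\e L)$ is bounded while $L^2h(L)\to E_P\beta^2=\infty$. By \eqref{markov}, with probability at least $1/2$ the $\lfloor\e^2/(2h(L))\rfloor$ blocks after $k_0$ have $\sum\beta_l^2\le\e^2L^2$. So, with conditional probability at least $1/3$, we have $|\cK_j|\ge\e^2/(2h(L))\ge c/h(x)$. By \eqref{Ubound}, $H(x)/h(x)\ge cu_j/U_j$, and Lemma \ref{BC} applies.
\end{proof}

Each set of limit laws that we consider is weakly closed, by a diagonal argument. This remains true if the form of the normalization is prescribed. It is therefore enough to realize a countable dense set of laws, and we may use rational parameters in Proposition \ref{config}.

\begin{proof}[\textbf{Proof of Theorem \ref{thmT}:}]
By Corollary \ref{upper} and affine invariance, it remains to realize the laws with mean $0$ and variance $1$ using the standard normalization. Let $s<2$. Along the sequence of Proposition \ref{config}(a), Proposition \ref{approx} shows that the standardized $T_{\nu_{i_d}}$ converges in law to $\sum_l\alpha_l(\xi_l-1)/(\sum_l\alpha_l^2)^{1/2}$. By \eqref{fact}, these laws are dense among the standardized members of $\cE_\infty$.

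Let $s=2$. Along the sequence of Proposition \ref{config}(c), Lemma \ref{window}(c) gives $\max_{i<k}b_i=o(Q_{k-1})$. So the standardized $T_{\nu_k}$ converges in law to $(Z+\theta(\xi_1-1))/\sqrt{1+\theta^2}$. These laws are dense among the standardized members of $\cE_1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmX}:}]
By Corollary \ref{upper}, it remains to realize the listed laws. The law of $\chi$ depends continuously on the law of $\zeta$ and on the parameters $z_l\in\R$ and $\theta_l\in[0,\infty]$. This follows from $\bP(\chi\le z)=\bP(\Gamma(z)\ge0)$.

\emph{The case $1<s<2$.} Use Proposition \ref{config}(a) with positions $1,\dots,d$. For a given $c\in\R$ put
\[
k=i_d,\qquad t=\Big\lfloor\sum_{i<k}b_i-cL\Big\rfloor .
\]
Since $k/w(L)\to\infty$, Lemma \ref{window}(b) gives $t/L\to\infty$. Apply Proposition \ref{transfer}. The index $i_d$ must be marked, and as $r=1$ it is the only marked index. We obtain the macroscopic limit law \eqref{chi} with
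\[
\zeta=c+\sum_{l<d}\alpha_l(\xi_l-1),\qquad z_1=0,\qquad\theta_1=\alpha_d .
\]
The translates of these laws are dense in $\cX_{\infty,1}$.

If $E_P[\rho^s\log\rho]<\infty$, take $n=L^s$. By the ergodic theorem, $t\sim\nu_k/v_P\sim d\,\bar\ell L^s/v_P$. So $\bar\ell w(L)/t^{1/s}$ tends to a positive constant that does not depend on $c$ or on the $\alpha_l$. For each $d$ the family above is invariant under dilations. Hence the scaling $t^{1/s}$ produces the same dense set of laws.

\emph{The case $s=1$.} Make the same choice of $k$ and $t$, using Proposition \ref{config}(b). The indices $i_d$ and $i'$ must be marked, and as $r=2$ there are no others. We obtain the same $\zeta$, with $(z_1,\theta_1)=(0,\alpha_d)$ and $(z_2,\theta_2)=(z,\theta)$. The translates of these laws are dense in $\cX_{\infty,2}$. Two-point laws lie in the closure of $\cX_{\infty,2}$. To see this, take $\zeta=-\lambda$, $\theta_1=\alpha\lambda$, $\theta_2=\infty$ and $z_1<z_2$. As $\lambda\to\infty$, the law of $\chi$ tends to $e^{-1/\alpha}\delta_{z_1}+(1-e^{-1/\alpha})\delta_{z_2}$.

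\emph{The case $s=2$.} Take $k$ from Proposition \ref{config}(c), $L=Q_{k-1}$, and $t$ as above. Since $\max_{i<k}b_i=o(L)$, we have $t/L\to\infty$. Proposition \ref{transfer} gives the law \eqref{chi} with $\zeta=c+Z$, $z_1=0$ and $\theta_1=\theta$. The affine images of these laws are dense in $\cX_{0,1}$. Letting $z_1\to-\infty$ in \eqref{chi} shows that $\cX_{1,0}$ lies in the closure of $\cX_{0,1}$.

\emph{The case $s<1$.} Let $\mu=\sum_{l\le d}p_l\delta_{z_l}$, with $p_l>0$ and $0<z_1<\dots<z_d$, and let $\delta\in(0,1)$. Choose $\alpha_1,\dots,\alpha_d>0$ successively so that
\[
\bP(\alpha_1\xi_1+\dots+\alpha_l\xi_l>1)=(1-\delta)(p_1+\dots+p_l).
\]
Use Proposition \ref{config}(a), where now $\bar s=1$, and put $t=\lfloor L\rfloor$. By Proposition \ref{approx},
\[
T_{\nu_{i_l-1}}/L\Ra\sum_{i<l}\alpha_i\xi_i,\qquad T_{\nu_{i_l}}/L\Ra\sum_{i\le l}\alpha_i\xi_i .
\]
Hence $P_\w(J_t=i_l)\to(1-\delta)p_l$. Since $\nu_{i_l}/(\bar\ell n)\to z_l$ and $n/\log t\to\infty$, Lemma \ref{position}(a) shows that the law of $X_t/(\bar\ell n)$ is eventually within L\'evy distance $2\delta$ of $\mu$. Letting $\delta\to0$, we see that $\mu$ is a macroscopic limit law. The translates of such $\mu$ are dense among all probability measures.
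\end{proof}

\section{Arbitrary Limits Inside a Single Trap}\label{secU}

A walk caught in a deep valley is distributed approximately according to the invariant measure of the valley. This is the mechanism of Golosov's localization theorem \cite{Go}, and it was used for $s<1$ in \cite{ESZ}. We show that a valley whose bottom has any prescribed shape is infinitely often deep enough to hold the walk.

\begin{proof}[\textbf{Proof of Theorem \ref{thmU}:}]
It suffices to treat a fixed $\mu=\sum_{l\le d}p_l\delta_{z_l}$ with $0<z_1<\dots<z_d$. Let $a$ be large and $\delta$ small. In this proof, $O(\cdot)$ refers to $a\to\infty$ with $\mu$ fixed.

\emph{Step 1: the shape.} Choose $0<\rho_-<1<\rho_+$ in the support of $\rho$, and put $C_*=\log(\rho_+/\rho_-)$. We build a finite word $\rho_0,\dots,\rho_{N-1}$ from these two letters. Write $V_n=\log\Pi_{0,n}$, and give site $n$ the weight $e^{-V_n}$. We can \emph{hold} $V$ in a band $[v,v+C_*]$ by stepping down whenever this leaves $V\ge v$, and stepping up otherwise. For $l=1,\dots,d$ in turn, do the following.
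\begin{itemize}
\item Climb until $V\ge\log a$, and hold $V$ in $[\log a,\log a+C_*]$ until site $\lfloor z_la\rfloor$.
\item Descend until $V\le C_*$.
\item Hold $V$ in $[0,C_*]$ until the weight collected in this phase reaches $p_l\sqrt a$.
\end{itemize}
Climbing and descending take $O(\log a)$ steps, and the last phase takes $O(\sqrt a)$ steps. The sites outside the last phases have total weight $O(1)$. So $V\ge0$ throughout, and
\begin{equation}\label{shape}
a^{-1/2}\sum_{n<N}e^{-V_n}\delta_{n/a}\Ra\mu\qquad\text{as }a\to\infty .
\end{equation}
Let $\mathcal U$ be a neighborhood of this word so small that each $\Pi_{0,n}$ changes by a factor in $(1-1/a,1+1/a)$. It has positive probability, and \eqref{shape} holds uniformly on it. For $a>K$ we have $\Pi_{0,n}>q\ge1/2$ on $\mathcal U$, so a block that starts with such a word does not end inside it.

\emph{Step 2: the depth.} For regular $x=2^j$, let $E_{j,k}$ be the following event, where $o=\nu_{k-1}$:
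\begin{itemize}
\item the $N$ values of $\rho$ starting at site $o$ form a word in $\mathcal U$;
\item the environment shifted by $o+N$ belongs to the event $E_x$ of Lemma \ref{local};
\item $\beta_k\le C_ax$.
\end{itemize}
Let $o^*$ be the site corresponding to $\sigma_x$ in the shifted environment. On the first two events, the chain $\bY$ on $[o+N,o^*]$ is at least the chain $\bY$ of the shifted environment, and at most a multiple of it that depends only on $a$. So $o^*\in I_k$, $\beta_k\ge x$ and $E_{j,k}\in\F_k$. By Lemma \ref{local}(a) and \eqref{rest}, $P(E_{j,k}\mid\F_{k-1})\ge c_aH(x)$ if $C_a$ is large enough.

Let $\cK_j=\{k\ge2:Q_{k-1}\le\delta^2x\}$. By \eqref{markov}, given any $\F_i$ and for $j$ large, $|\cK_j|\ge c/h(x)$ with probability at least $1/2$. By \eqref{Ubound}, Lemma \ref{BC} applies. So $P$-a.s.\ there are arbitrarily large $x$ and $k$ for which $E_{j,k}$ occurs and $Q_{k-1}\le\delta^2x$. Fix such a pair.

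\emph{Step 3: equilibrium in the valley.} Give the edge $(z,z+1)$ the conductance $c_z$, where $c_{o-1}=1$ and $c_{z-1}/c_z=\rho_z$. On the word, the conductances are the weights of Step 1. Off the word,
\[
\sum_{0\le z<o}c_z=y_k\le K,\qquad \sum_{z=o+N}^{o^*}c_z\le2\Lambda_0,\qquad c_{o^*}\le2/x .
\]
For the middle bound, note that on $E_x$ we have $\sum_{n\le\sigma_x}1/\Pi_{0,n}=Y_{\sigma_x}/\Pi_{0,\sigma_x}\le\Lambda_0$.

Let $X'$ be the walk on the finite network $[0,o^*+1]$, started at $o$. Let $\mathsf P$ be its transition operator, and let $\pi(z)$ be the sum of the conductances at $z$. Put $\mathcal S=[o,o+N]$. Then $\pi(o)\ge1$, $\pi(\mathcal S)\ge\sqrt a$ and $\pi(\mathcal S^c)=O(1)$. Let $f_n(z)$ be the probability that $X_n'=z$, divided by $\pi(z)$, and let $g_n=f_n+f_{n+1}$. In $L^2(\pi)$ we have $f_n=\mathsf P^nf_0$ and $\|f_0\|\le1$. So by the spectral theorem,
\[
\sum_zc_z\big(g_n(z+1)-g_n(z)\big)^2=\langle(I-\mathsf P)g_n,g_n\rangle\le\max_{|\lambda|\le1}(1-\lambda)(1+\lambda)^2\lambda^{2n}\le\frac2n .
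\]
By Cauchy--Schwarz, the oscillation of $g_n$ on $\mathcal S$ is at most $C_a'n^{-1/2}$, where $C_a'$ does not depend on the environment outside the word. Since $\sum_z\pi(z)g_n(z)=2$, there is an $n_0=n_0(a)$ such that
\[
\|f_n\|^2=f_{2n}(o)\le g_{2n}(o)\le3/\sqrt a\qquad\text{for }n\ge n_0 .
\]
For such $n$, the probability that $X_n'\notin\mathcal S$ is at most $\pi(\mathcal S^c)^{1/2}\|f_n\|=O(a^{-1/4})$.

At a site $z$ with $z-o\equiv n\pmod2$, the probability that $X_n'=z$ equals $\pi(z)g_n(z)$. Enlarging $n_0$, we see that the law of $X_n'$ is within $O(a^{-1/4})$, in total variation, of the normalized restriction of $\pi$ to the sites of $\mathcal S$ with this parity. Up to mass $O(1)$, that restriction assigns the conductance of each edge of the word to one of its endpoints. By \eqref{shape}, for all $n\ge n_0$ the law of $(X'_n-o)/a$ is within L\'evy distance $\e_a$ of $\mu$, where $\e_a\to0$ as $a\to\infty$.

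\emph{Step 4: the time.} The original walk started at $o$ can be coupled to agree with $X'$ until it hits $0$ or $o^*+1$. By transience, $P_\w^o(T_0<\infty)\to0$ as $o\to\infty$. By reversibility, $X'$ hits $o^*+1$ by time $\delta x$ with probability at most $\delta x\,\pi(o^*+1)/\pi(o)\le2\delta$.

Put $t=\lceil E_\w T_o+\delta x/2\rceil$. By Proposition \ref{approx}, $Var_\w T_o\le2Q_{k-1}^2\le2\delta^4x^2$ for large $k$. So for large $x$, Chebyshev's inequality gives $n_0\le t-T_o\le\delta x$ with probability at least $1-32\delta^2$. By the strong Markov property at $T_o$, the quenched law of $(X_t-o)/a$ is within L\'evy distance $\e_a+C\delta$ of $\mu$. This holds for arbitrarily large $t$. Letting $a\to\infty$ and $\delta\to0$ along sequences completes the proof.
\end{proof}

\end{document}
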